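\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Alg}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sg}{S_{\mathrm{gen}}}
\newcommand{\SBP}{S_{\mathrm{BP}}}

\begin{document}

\title{One state for all finite gravitating regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entropy of a finite region of a time symmetric gravitating slice is expected to be the least generalized entropy of a region enclosing it. Existing derivations prepare a different state for each region. For an arbitrary discretized slice, we construct one state and one additive family of algebras, which can be taken to be factors, whose edge mode entropies obey this formula for all regions at once. When the matter is too small to move the minimal surface, the formula and the reconstruction of the wedge are exact for every state of the matter. For $N$ identical species of matter and $G_N\sim 1/N$, the formula holds up to $O(\sqrt{N\ln N})$ without that restriction, and so includes islands. The construction also shows that minimal enclosing areas in any Riemannian slice obey every linear rank inequality, with no independence condition on the regions.
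\end{abstract}

\section{Introduction}

In gravity, entropies are measured by areas. The first example was the black hole horizon \cite{Bek}. The best understood is the entanglement wedge of a boundary region in AdS/CFT, whose generalized entropy equals the von Neumann entropy of that region \cite{RT,FLM,EW}. The second relation is powerful because all boundary regions are subsystems of one system in one state. Nesting and strong subadditivity of wedges are then consequences of quantum mechanics.

Bousso and Penington proposed that a finite region $a$ of a time symmetric slice also has a wedge $E(a)$, the region containing $a$ of least generalized entropy \cite{BP}. Balasubramanian and Cummings defined a state $\rho_a$ using edge modes. Its entropy is a sum over the representations $R$ of a group attached to the region. They argued, by appeal to saddles which they did not construct, that this entropy is the generalized entropy of $E(a)$ \cite{BC}. For a finite group, their claim reads
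\begin{align}
\sum_R p_R\big[-\log p_R+\log d_R+S(\rho_R)\big]=\min_{E\supseteq a}\Sg(E)+\text{constant}\,.\label{eq:goal}
\end{align}

The right hand side has since been derived in tensor networks and fixed geometry states \cite{KRR,BC2}, using a state that depends on $a$. Kaya, Rath and Ritchie point out that this leaves strong subadditivity of general regions looking like a coincidence \cite{KRR}. Sahu, van der Heijden, Van Raamsdonk and Zibakhsh proposed that all wedges correspond to subalgebras of a single system \cite{SHVZ1}. In isometric tensor networks they found compatible factors for tree-like families of wedges, and for pairs of wedges whose union is again a wedge. They left open the algebraic origin of strong subadditivity for other pairs \cite{SHVZ2}.

In this paper, we prove \eqref{eq:goal} for all regions simultaneously, in a model which can be built on any discretized slice. Each cell carries a fixed finite group of unitaries, and the group of a region is generated by those of its cells. The groups depend neither on the state of the matter nor on the region being studied. The minimization over enclosing regions, the reconstruction of the wedge, and strong subadditivity are all derived. The model is kinematical, as tensor networks are. Our groups are Weyl groups rather than the corner symmetry group of \cite{BC}, and we do not construct saddles of the Einstein action. The area inequalities that we deduce are independent of the model.

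In Sec.~\ref{sec:state}, we define the reduced state and its entropy. In Sec.~\ref{sec:fixed}, we construct the groups and prove the exact formula. In Sec.~\ref{sec:moving}, we treat matter whose entropy competes with the area. In Sec.~\ref{sec:ineq}, we derive the area inequalities. Sec.~\ref{sec:disc} compares with earlier work and gives applications.

\section{The entropy of subregions in a single state}\label{sec:state}

\subsection{The discretized slice}

Divide a bounded part of a time symmetric slice into a finite set $V$ of cells, and call the remainder $\infty$. A region is a subset of $V$. Fix a prime
\begin{align}
q>3^{|V|+2}\,,\label{eq:q}
\end{align}
let $\F$ be the field with $q$ elements, and take $\log$ and all entropies in base $q$. Let $A_{vw}=A_{wv}$ be the area of the face between distinct $v,w\in V\cup\{\infty\}$, in units of $4G_N\ln q$. We round these to integers, which for fixed $V$ changes areas by $O(G_N)$. The cell $v$ also carries $n_v$ matter qudits of dimension $q$. We write $\Ha_E$ for the Hilbert space of the matter in $E$, and
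\begin{align}
A(E)=\sum_{v\in E}\ \sum_{w\in (V\cup\{\infty\})\setminus E}A_{vw}\,,\qquad n(E)=\sum_{v\in E}n_v\,.
\end{align}
The matter is in an arbitrary state $\sigma$ on $\Ha_V$, pure or mixed. The quantity to be reproduced is
\begin{align}
\SBP(a)=\min_{a\subseteq E\subseteq V}\Sg(E)\,,\qquad \Sg(E)=A(E)+S(\sigma_E)\,.
\end{align}
We assume no relation between $n$ and $A$. In particular, the slice may be closed, or may contain more matter behind a horizon than its area would allow.

The Weyl (generalized Pauli) operators $w(m)$ of the matter are labeled by $m\in M=\bigoplus_v\F^{2n_v}$. Let $\supp m$ be the set of cells with $m_v\neq0$, and let $M_E$ be the space of labels supported in $E$. Up to a phase, $w(m)w(m')$ equals $w(m+m')$. Also $w(m)w(m')=e^{2\pi i[m,m']/q}w(m')w(m)$ for a nondegenerate alternating form $[\cdot,\cdot]$. The Weyl operators are an orthogonal basis, so any Hermitian $\theta$ on $\Ha_E$ satisfies
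\begin{align}
\sum_{m\in M_E}|\tr\theta\,w(m)|^2=q^{n(E)}\tr\theta^2\,.\label{eq:parseval}
\end{align}

\subsection{The reduced state}

Let $X=\F^{A(V)}$, and place a register $\mathbb{C}[X]$ at infinity. The global Hilbert space and state are
\begin{align}
\Ha=\Ha_V\otimes\mathbb{C}[X]\,,\qquad\omega=\sigma\otimes|0\rangle\langle0|\,.
\end{align}
Define $\mathsf{T}_x|x'\rangle=|x'+x\rangle$ and $\mathsf{Z}_p|x'\rangle=e^{2\pi i\,p\cdot x'/q}|x'\rangle$. For $u=(m,x)\in M\oplus X$, set
\begin{align}
W(u)=w(m+Lx)\otimes\mathsf{T}_x\mathsf{Z}_{\Lambda x}\,.\label{eq:W}
\end{align}
The linear maps $L:X\to M$ and $\Lambda:X\to X$ are arbitrary, and can be set to zero until Sec.~\ref{sec:factors}. For any choice, $W(u)W(u')$ equals $W(u+u')$ up to a phase, $W(u)$ is traceless for $u\neq0$, and
\begin{align}
\tr\omega\,W(m,x)=\delta_{x,0}\,\tr\sigma\,w(m)\,.\label{eq:char}
\end{align}

A subspace $U\subseteq M\oplus X$ therefore generates a finite group of unitaries, whose span is an algebra $\Alg_U$ of dimension $|U|$. We introduce an edge mode valued in $U$ through the isometry
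\begin{align}
|\Psi\rangle\ \mapsto\ |U|^{-1/2}\sum_{u\in U}|u\rangle\otimes W(u)|\Psi\rangle\,,\label{eq:iso}
\end{align}
where $|\Psi\rangle$ purifies $\omega$. The reduced state of the first factor is
\begin{align}
\langle u|\rho_U|u'\rangle=|U|^{-1}\tr\big[\omega\,W(u')^\dagger W(u)\big]\,.\label{eq:rho}
\end{align}
As in the group basis of \cite{BC}, it is determined by the relative transformation between the bra and the ket. The state of the other factor is the twirl
\begin{align}
\Phi_U(\Psi)=|U|^{-1}\sum_{u\in U}W(u)|\Psi\rangle\langle\Psi|W(u)^\dagger\,,
\end{align}
so $S(\rho_U)=S(\Phi_U(\Psi))$.

\subsection{The entropy}\label{sec:entropy}

Decompose $\Alg_U$ into matrix blocks of sizes $d_R$, and let $\bigoplus_Rp_R\rho_R$ be the restriction of $\omega$ to $\Alg_U$. By Schur's lemma, the twirl removes the coherences between sectors and makes each irreducible factor maximally mixed. The state left on the multiplicity space of $R$ has the nonzero spectrum of $\rho_R$, since $\Psi$ is pure. Hence
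\begin{align}
S(\rho_U)=\sum_Rp_R\big[-\log p_R+\log d_R+S(\rho_R)\big]\,.\label{eq:three}
\end{align}
These are the center, Plancherel and bulk terms of \cite{BC}.

The normalized trace $\tau$ vanishes on $W(u)$ for $u\ne0$, as in the regular representation, so it gives the block $R$ the weight $d_R^2/|U|$. We can thus rewrite \eqref{eq:three} using the relative entropy on $\Alg_U$:
\begin{align}
S(\rho_U)=\log\dim\Alg_U-S_{\Alg_U}(\omega\|\tau)\,.\label{eq:alg}
\end{align}
For factors, a ratio of dimensions is the index of the inclusion, and \eqref{eq:alg} is the algebraic entropy of \cite{SHVZ1,SHVZ2}. So the two proposals concern the same quantity. We need three of its properties.

\begin{lemma}\label{lem:basic}
For every $\sigma$:
\begin{enumerate}
\item[(a)] If $U\subseteq U'$, then $S(\rho_U)\le S(\rho_{U'})$.
\item[(b)] $S(\rho_U)+S(\rho_{U'})\ge S(\rho_{U+U'})+S(\rho_{U\cap U'})$.
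\item[(c)] Let $k=\dim U-\dim(U\cap M)$. Up to unitaries independent of $\sigma$,
\begin{align}
\rho_U\cong\rho_{U\cap M}\otimes\frac{\Id}{q^{k}}\,,\qquad\rho_{M_E}\cong\sigma_E\otimes\frac{\Id}{q^{n(E)}}\,.
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
The twirls are unital channels with $\Phi_U\Phi_{U'}=\Phi_{U+U'}$. Unital channels do not decrease entropy, which gives (a).

For any state $\eta$, the operator $\log\Phi_U(\eta)$ is invariant under the twirl, so $S(\eta\|\Phi_U\eta)=S(\Phi_U\eta)-S(\eta)$. Data processing under $\Phi_U$ then gives (b):
\begin{align}
S(\rho_{U'})-S(\rho_{U\cap U'})&=S(\Phi_{U\cap U'}\Psi\|\Phi_{U'}\Psi)\nonumber\\
&\ge S(\Phi_U\Psi\|\Phi_{U+U'}\Psi)=S(\rho_{U+U'})-S(\rho_U)\,.
\end{align}

By \eqref{eq:char}, the matrix \eqref{eq:rho} is block diagonal over the $q^k$ cosets of $U\cap M$. On the coset of $u_0$, the operator $W(u_0+m)$ equals $W(u_0)w(m)$ up to a phase, and $W(u_0)$ cancels in \eqref{eq:rho}. After rephasing the basis, each block is $q^{-k}\rho_{U\cap M}$.

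For $U=M_E$, identify $|m\rangle$ with $w(m)^\dagger\otimes\Id$ acting on a maximally entangled state of two copies of $\Ha_E$. The operator $q^{-n(E)}\sum_{m\in M_E}w(m)^\dagger\otimes w(m)$ is the swap. So \eqref{eq:iso} exchanges the first copy with the matter in $E$, and leaves the two copies in the state $\sigma_E\otimes\Id/q^{n(E)}$.
\end{proof}

Part (b) is an instance of strong subadditivity for commuting squares \cite{Petz}. Its use here is that every pair of subspaces gives a commuting square.

\section{The entropy formula: fixed wedges}\label{sec:fixed}

\subsection{Edge modes from local constraints}

We now assign a subspace $U_a$ to each region. We impose a linear constraint in every cell, and release the constraints inside $a$.

A configuration $z$ consists of the following vectors:
\begin{itemize}
\item $y_{vw}\in\F^{A_{vw}}$ for each $v\in V$ and each $w\in V\cup\{\infty\}$ other than $v$, with $y_{vw}$ and $y_{wv}$ independent variables;
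\item a matter label $m_v\in\F^{2n_v}$ and an auxiliary vector $\beta_v\in\F^{n_v}$ for each $v\in V$.
\end{itemize}
The incoming and outgoing data of a cell are
\begin{align}
i_v=\big((y_{wv})_{w\in V},\,\beta_v\big)\,,\qquad o_v=\big((y_{vw})_{w\in V\cup\{\infty\}},\,m_v\big)\,.
\end{align}
The constraint at $v$ is
\begin{align}
o_v=K_v\,i_v\,,\label{eq:constraint}
\end{align}
where the $K_v$ are independent, uniformly random matrices over $\F$. They are drawn once, for all regions and states. A configuration acts on $\Ha$ through the label
\begin{align}
\pi(z)=\big(m,(y_{v\infty})_{v\in V}\big)\in M\oplus X\,.
\end{align}
Let $\mathcal{C}_a$ be the space of configurations which obey \eqref{eq:constraint} at all $v\notin a$. We define
\begin{align}
U_a=\pi(\mathcal{C}_a)\,,\qquad\Alg_a=\Alg_{U_a}\,,\qquad\rho_a=\rho_{U_a}\,,\qquad S(a)=S(\rho_a)-S_0\,,
\end{align}
where $S_0=n(V)$. This is the constant in \eqref{eq:goal}. It counts the auxiliary variables, and depends on neither the region nor the state.

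Let $\ell(E)=\sum_{v,w\in E}A_{vw}$, summed over ordered pairs of distinct cells. The outgoing data of the cells of $E$ have total dimension
\begin{align}
r(E)=\ell(E)+A(E)+2n(E)\,.\label{eq:r}
\end{align}
Call $K$ \emph{regular} if zero is the only element of $\mathcal{C}_\emptyset$ with $\beta=0$. The linear map $z\mapsto(\beta,(o_v-K_vi_v)_{v\in V})$ is then injective, and hence bijective by counting dimensions. It identifies $\mathcal{C}_a$ with the coordinate subspace on which $o_v-K_vi_v$ vanishes outside $a$. So for regular $K$,
\begin{align}
\dim\mathcal{C}_a=S_0+r(a)\,,\qquad U_{a\cup b}=U_a+U_b\,.\label{eq:additive}
\end{align}

Most $K$ are regular. Consider a nonzero solution with $\beta=0$, and let $E$ be the set of cells with $i_v\neq0$. Its outgoing data vanish outside $E$, so for a given $E$ there are at most $q^{r(E)}$ candidates. Each solves the constraints with probability $q^{-r(E)}$, because $K_vi_v$ is uniform when $i_v\ne0$. The expected number of nonzero solutions is therefore at most $2^{|V|}$. If there is one, there are at least $q-1$. Thus
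\begin{align}
\Pr[K\text{ is not regular}]\le\frac{2^{|V|}}{q-1}\,.\label{eq:irregular}
\end{align}

\subsection{The upper bound}

Let $K$ be regular. The variables $m_v$, $\beta_v$ and $y_{vw}$ with $v,w\in E$ appear in none of the constraints that define $\mathcal{C}_E$. Varying the $m_v$ shows that $M_E\subseteq U_E$. The other two kinds span a subspace of dimension $n(E)+\ell(E)$ on which $\pi$ vanishes. By \eqref{eq:r} and \eqref{eq:additive},
\begin{align}
\dim U_E&\le S_0+A(E)+n(E)\,,\label{eq:up1}\\
\dim U_E-\dim(U_E\cap M)&\le S_0+A(E)-n(E)\,.\label{eq:up2}
\end{align}

The state $\Phi_{U_E}(\Psi)$ is a mixture of $|U_E|/|M_E|$ unitary conjugates of $\Phi_{M_E}(\Psi)$. For any $E\supseteq a$, Lemma~\ref{lem:basic} and \eqref{eq:up1} therefore give
\begin{align}
S(\rho_a)\le S(\rho_E)\le S(\sigma_E)+n(E)+\dim U_E-2n(E)\le S_0+\Sg(E)\,.
\end{align}
Hence, for every regular $K$ and every state,
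\begin{align}
S(a)\le\SBP(a)\,.\label{eq:upper}
\end{align}

\subsection{The sum over enclosing regions}

By \eqref{eq:char}, only transformations which are trivial at infinity contribute to $\rho_a$. All of our lower bounds come from counting them. An overline will denote the average over $K$, with irregular $K$ contributing zero.

\begin{lemma}\label{lem:count}
Let $P_a(m)$ be the probability that a uniformly random element of $U_a$ equals $(m,0)$. Then
\begin{align}
\overline{P_a(m)}\le q^{-S_0}\sum_{E\,\supseteq\,a\,\cup\,\supp m}q^{-A(E)-n(E)}\,.\label{eq:count}
\end{align}
\end{lemma}

\begin{proof}
For regular $K$, $P_a(m)$ is the number of $z\in\mathcal{C}_a$ with $\pi(z)=(m,0)$, divided by $q^{S_0+r(a)}$. Assign to each such $z$ the region
\begin{align}
E=a\cup\{v:i_v\neq0\}\,.
\end{align}
Outside $E$ we have $i_v=0$, and the constraint forces $o_v=0$. So $m$ and $\beta$ are supported in $E$. Since also $y_{v\infty}=0$, the vector $y_{vw}$ vanishes unless both $v$ and $w$ lie in $E$.

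For given $E$ and $m$ there are thus at most $q^{\ell(E)+n(E)}$ candidates. Each has $i_v\ne0$ on $E\setminus a$, so it satisfies the constraints there with probability $q^{r(a)-r(E)}$. By \eqref{eq:r}, the product of these two numbers is $q^{r(a)-A(E)-n(E)}$. Summing over $E$ gives \eqref{eq:count}.
\end{proof}

For example, \eqref{eq:rho} gives $\tr\rho_a^2=\sum_mP_a(m)|\tr\sigma\,w(m)|^2$, and so by \eqref{eq:parseval}
\begin{align}
\overline{\tr\rho_a^2}\le q^{-S_0}\sum_{E\supseteq a}q^{-A(E)}\tr\sigma_E^2\,.\label{eq:purity}
\end{align}
A transformation sourced in $a$ spreads over a larger region $E$, and stopping it at $\partial E$ costs $q^{-A(E)}$. This plays the role of the displaced corner anticipated in \cite{BC}.

\subsection{Which wedge?}

Define
\begin{align}
f_\pm(a)=\min_{E\supseteq a}\,[A(E)\pm n(E)]\,,
\end{align}
and let $E_\pm$ be any minimizers. We say that $a$ has a \emph{fixed wedge} $E(a)$ if a single region minimizes both expressions. This holds whenever one enclosing region has an area smaller than all the others by at least $n(V)$. In particular, it holds for small enough $G_N$ at fixed matter content if the minimal surface is unique.

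\begin{theorem}\label{thm:exact}
With probability greater than $2/3$ over $K$, the following hold for all regions $a,b$ and all states $\sigma$ simultaneously.
\begin{enumerate}
\item[(i)] $\Alg_{a\cup b}$ is generated by $\Alg_a$ and $\Alg_b$. Moreover, $\Alg_a\subseteq\Alg_b$ if and only if $a$ lies in a region attaining $f_+(b)$.
\item[(ii)] $S(a)$ is monotone in $a$, and $S(a)+S(b)\ge S(a\cup b)+S(a\cap b)$.
\item[(iii)] $\Alg_a$ contains every matter operator on $E_+$, and every matter operator in $\Alg_a$ is supported on $E_-$. Furthermore,
\begin{align}
0\le\SBP(a)-S(a)\le2\,[n(E_-)-n(E_+)]\,.\label{eq:window}
\end{align}
\item[(iv)] If $a$ has a fixed wedge, then $\Alg_a=\Alg_{E(a)}$. Up to a unitary independent of $\sigma$,
\begin{align}
\rho_a\cong\sigma_{E(a)}\otimes\frac{\Id}{q^{A(E(a))+S_0}}\,,\qquad\text{and}\qquad S(a)=\SBP(a)\,.\label{eq:exact}
\end{align}
\end{enumerate}
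\end{theorem}

\begin{proof}
We first show that, with the stated probability, $K$ is regular and every $a$ satisfies
\begin{align}
\dim U_a=S_0+f_+(a)\,,\qquad\dim U_a-\dim(U_a\cap M)=S_0+f_-(a)\,.\label{eq:dims}
\end{align}
Both left hand sides are monotone in $a$, since the second is the dimension of the projection of $U_a$ to $X$. So \eqref{eq:up1} and \eqref{eq:up2} bound them by the right hand sides.

For the converse, apply Lemma~\ref{lem:count} once with $m=0$ and once summed over $m$:
\begin{align}
\overline{\,|U_a|^{-1}}&\le2^{|V|-|a|}\,q^{-S_0-f_+(a)}\,,\\
\overline{\,|U_a\cap M|\,|U_a|^{-1}}&\le2^{|V|-|a|}\,q^{-S_0-f_-(a)}\,.
\end{align}
Dimensions are integers. By Markov's inequality, the probability that $K$ is regular and a given equation in \eqref{eq:dims} fails is therefore at most $2^{|V|-|a|}/q$. Summing over $a$ and adding \eqref{eq:irregular}, the total probability of failure is at most
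\begin{align}
\frac{2\cdot3^{|V|}}{q}+\frac{2^{|V|}}{q-1}<\frac13\,.
\end{align}
Nothing in this step involves $\sigma$.

Now assume \eqref{eq:dims}. The first part of (i) is \eqref{eq:additive}. Also, $U_a\subseteq U_b$ exactly when $\dim U_{a\cup b}=\dim U_b$, that is, when $f_+(a\cup b)=f_+(b)$. This is the second part. Statement (ii) follows from Lemma~\ref{lem:basic}(a,b), from \eqref{eq:additive}, and from $U_{a\cap b}\subseteq U_a\cap U_b$.

By (i), $U_a=U_{E_+}\supseteq M_{E_+}$. Since $f_-(E_-)=A(E_-)-n(E_-)$, equations \eqref{eq:up1} and \eqref{eq:dims} give $\dim(U_{E_-}\cap M)\le2n(E_-)$. So $U_{E_-}\cap M=M_{E_-}$, and
\begin{align}
M_{E_+}\subseteq U_a\cap M\subseteq M_{E_-}\,.\label{eq:sandwich}
\end{align}
The $W(u)$ are linearly independent, so the matter operators in $\Alg_a$ are spanned by the $w(m)$ with $m\in U_a\cap M$. This proves the first part of (iii). By Lemma~\ref{lem:basic}(a,c),
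\begin{align}
S(a)&=f_-(a)+S(\rho_{U_a\cap M})\nonumber\\
&\ge A(E_-)-n(E_-)+n(E_+)+S(\sigma_{E_+})\nonumber\\
&\ge\Sg(E_+)-2\,[n(E_-)-n(E_+)]\,.
\end{align}
The last line uses $A(E_-)+n(E_-)\ge A(E_+)+n(E_+)$. Together with \eqref{eq:upper}, this gives \eqref{eq:window}.

Finally, if $E_+=E_-=E(a)$, then \eqref{eq:sandwich} gives $U_a\cap M=M_{E(a)}$. Statement (iv) follows from Lemma~\ref{lem:basic}(c), \eqref{eq:dims} and \eqref{eq:window}.
\end{proof}

Equation \eqref{eq:exact} determines the whole spectrum. In particular, the modular Hamiltonian of $\rho_a$ is the area of the wedge plus its matter modular Hamiltonian, up to $S_0$. No continuation in the replica number was needed.

\subsection{Factors}\label{sec:factors}

The proposal of \cite{SHVZ1,SHVZ2} asks for algebras with trivial center. We now show that all the $\Alg_a$ can be made factors at once, provided the integers $A_{vw}$ and $n_v$ are even. This is only a choice of rounding.

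Fix a regular $K$ obeying \eqref{eq:dims}. Add a summand $\F^{n(V)}$ to $X$, and include it in every $U_a$. This leaves $U_a\cap M$ and all sums and inclusions unchanged. By Lemma~\ref{lem:basic}(c), its only effect on our results is to replace $S_0$ by $2n(V)$. Each $U_a$ now has even dimension, and $U_a\cap M$ has codimension at least $n(V)$ in it.

The operators \eqref{eq:W} commute up to the phase $e^{2\pi i\Omega(u,u')/q}$, where
\begin{align}
\Omega(u,u')=[m+Lx,\,m'+Lx']+\Lambda x\cdot x'-\Lambda x'\cdot x\,.
\end{align}
The center of $\Alg_a$ is spanned by the $W(u)$ with $u$ in the radical of $\Omega$ on $U_a$. Choose $L$ and $\Lambda$ uniformly at random. Then $\Omega$ is uniform among the alternating forms which restrict to $[\cdot,\cdot]$ on $M$. There are two kinds of nonzero vector in $U_a$.
\begin{itemize}
\item If $u\notin M$, then $\Omega(u,\cdot)$ is uniform among functionals vanishing on $u$. So $u$ lies in the radical with probability $q/|U_a|$.
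\item If $u\in M$, then $u$ can lie in the radical only if it is orthogonal to $U_a\cap M$. Such vectors form an isotropic subspace of $M$, so there are at most $q^{n(V)}$ of them. Each is orthogonal to a complement of $U_a\cap M$ in $U_a$ with probability at most $q^{-n(V)}$.
\end{itemize}
The expected number of nonzero vectors in the radical is thus at most $q+1$. An alternating form has even rank, so a nonzero radical has dimension at least two and contains at least $q^2-1$ nonzero vectors. Hence $\Alg_a$ fails to be a factor with probability at most $1/(q-1)$. Since $2^{|V|}<q-1$, one choice of $L,\Lambda$ works for all $a$.

The spectrum of $\rho_a$ does not depend on this choice, but the split of \eqref{eq:three} into three terms does. Without matter and with $\Lambda=0$, the whole area comes from the center. For factors, half of it comes from $\log d_R$ and half from $S(\rho_R)$. In this model only the sum of the three terms is geometric.

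\section{The entropy formula: moving wedges}\label{sec:moving}

When the matter entropy is comparable to the areas, the wedge depends on the state, and the window \eqref{eq:window} can be wide. Some restriction on the state is then expected, because the quantum extremal surface formula itself fails for general states \cite{AP}. We take the semiclassical limit with $N$ identical species and $G_N\propto1/N$:
\begin{align}
A_{vw}\to NA_{vw}\,,\qquad n_v\to Nn_v\,,\qquad\sigma\to\sigma^{\otimes N}\,,
\end{align}
with $q$ fixed. Let $S_N(a)$ be the subtracted entropy in the scaled model, and let $\SBP$ continue to refer to one species.

\begin{theorem}\label{thm:large}
There is a constant $c$, depending only on $A$, $n$ and $q$, with the following property. For every $N\ge2$ there is a single $K$ for which the conclusions of Theorem~\ref{thm:exact} hold and
\begin{align}
0\le N\SBP(a)-S_N(a)\le c\sqrt{N\ln N}\label{eq:large}
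\end{align}
for all regions $a$ and all states $\sigma$.
\end{theorem}

The bound \eqref{eq:purity} is not enough, since it involves R\'enyi entropies. We would like to remove the large eigenvalues of all the $\sigma_E$ at once, but these operators do not commute. We avoid the problem with the telescoping method of Colomer and Winter \cite{CW}, which truncates each marginal separately.

\subsection{A one-shot bound}

\begin{lemma}\label{lem:oneshot}
Fix $a$ and $\sigma$. Suppose that for each $T\subseteq V$ there is a Hermitian $\tilde\sigma_T$ on $\Ha_T$ with $\|\sigma_T-\tilde\sigma_T\|_1\le\epsilon$ and $\tr\tilde\sigma_T^2\le q^{-h_T}$. Set
\begin{align}
\mu=S_0+\min_{E\supseteq a}\ \min_{T\subseteq E}\ [A(E)+n(E\setminus T)+h_T]\,.
\end{align}
For any integer $k\ge1$, the probability that $K$ is regular and $S(\rho_a)<k-2$ is at most
\begin{align}
k\,3^{|V|}\big(\epsilon+q^{(k-\mu)/2}\big)\,.\label{eq:fail}
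\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal{D}_v$ be the completely depolarizing channel on the cell $v$. For an operator $\theta$ on $\Ha_T$, define
\begin{align}
\Delta_T\theta=\Big[\prod_{v\in T}(\mathrm{id}-\mathcal{D}_v)\,\theta\Big]\otimes\frac{\Id}{q^{n(V\setminus T)}}\,.
\end{align}
This map keeps the Weyl components with support exactly $T$, and it increases the trace norm by at most a factor $2^{|T|}$. Thus $\sigma=\sum_T\Delta_T\sigma_T$. The Hermitian operator $\hat\sigma=\sum_T\Delta_T\tilde\sigma_T$ satisfies
\begin{align}
\|\sigma-\hat\sigma\|_1\le3^{|V|}\epsilon\,,\qquad\sum_{m\in M_E}|\tr\hat\sigma\,w(m)|^2\le\sum_{T\subseteq E}q^{n(T)-h_T}\,,\label{eq:hat}
\end{align}
where the second bound uses \eqref{eq:parseval}. It need not be positive.

Next, draw $u_1,\dots,u_k$ independently and uniformly from $U_a$, and put $u(t)=\sum_jt_ju_j$ for $t\in\F^k$. For an operator $\theta$ on $\Ha_V$, define a $q^k\times q^k$ matrix
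\begin{align}
\Gamma(\theta)_{tt'}=q^{-k}\tr\big[(\theta\otimes|0\rangle\langle0|)\,W(u(t'))^\dagger W(u(t))\big]\,.
\end{align}
The map $\Gamma$ is a channel, dilated as in \eqref{eq:iso}. On the input $\sigma$, its complementary output is the twirl of $\Psi$ over the span of the $u_j$. By Lemma~\ref{lem:basic}(a), $S(\rho_a)\ge S(\Gamma(\sigma))$.

Let $\Gamma^\circ(\theta)=\Gamma(\theta)-q^{-k}(\tr\theta)\Id$ be the off-diagonal part. For Hermitian $\theta$ we have $\|\Gamma^\circ(\theta)\|_1\le2\|\theta\|_1$. For $t\ne t'$, the vector $u(t)-u(t')$ is uniform in $U_a$. Including the $u_j$ in the average, Lemma~\ref{lem:count} and \eqref{eq:hat} give
\begin{align}
\overline{\|\Gamma^\circ(\hat\sigma)\|_2^2}&\le\sum_m\overline{P_a(m)}\,|\tr\hat\sigma\,w(m)|^2\nonumber\\
&\le q^{-S_0}\sum_{E\supseteq a}\sum_{T\subseteq E}q^{-A(E)-n(E\setminus T)-h_T}\le3^{|V|}q^{-\mu}\,.
\end{align}
Let $\delta=\frac12\|\Gamma^\circ(\sigma)\|_1$ be the trace distance from $\Gamma(\sigma)$ to the maximally mixed state. Using $\|\cdot\|_1\le q^{k/2}\|\cdot\|_2$ and the first bound in \eqref{eq:hat}, we find
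\begin{align}
\overline{\delta}\le3^{|V|}\big(\epsilon+q^{(k-\mu)/2}\big)\,.
\end{align}

The Fannes--Audenaert inequality \cite{Aud} implies that two states of dimension $d$ at trace distance $\delta$ have entropies within $\delta\log d+\log2$ of each other. So $S(\rho_a)\ge k-k\delta-1$. If $S(\rho_a)<k-2$, then $k\delta>1$ for every choice of the $u_j$, and Markov's inequality gives \eqref{eq:fail}.
\end{proof}

\subsection{The limit of many species}

We now prove Theorem~\ref{thm:large}. The first inequality in \eqref{eq:large} is \eqref{eq:upper}. For the second, let $d=q^{n(V)}$ be the dimension of one species, and first fix $a$ and $\sigma$.

Let $Y=-\log\lambda$, where the eigenvalue $\lambda$ of $\sigma_T$ is drawn with probability $\lambda$. Then $Y\ge0$, $\langle Y\rangle=S(\sigma_T)$ and $\langle Y^2\rangle\le d$. For $t\ge0$ it follows that
\begin{align}
\langle e^{-tY}\rangle\le1-tS(\sigma_T)+\tfrac12t^2d\le e^{-tS(\sigma_T)+t^2d/2}\,.
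\end{align}
By the Chernoff bound, the eigenvalues of $\sigma_T^{\otimes N}$ above $q^{s-NS(\sigma_T)}$ have total weight at most $e^{-s^2/(2Nd)}$. Deleting them gives operators $\tilde\sigma_T$ as in Lemma~\ref{lem:oneshot}, with
\begin{align}
\epsilon=e^{-s^2/(2Nd)}\,,\qquad h_T=NS(\sigma_T)-s\,.
\end{align}
Since $S(\sigma_E)\le S(\sigma_T)+n(E\setminus T)$, the minimum over $T$ is attained at $T=E$. Hence
\begin{align}
\mu=N\,[n(V)+\SBP(a)]-s\,.
\end{align}

Take $s=\gamma\sqrt{N\ln N}$ and $k=\lfloor\mu-s\rfloor=O(N)$. If $k<1$, then $S(\rho_a)\ge k-2$ holds trivially. In either case, a regular $K$ satisfies
\begin{align}
S_N(a)\ge N\SBP(a)-2s-3\,,\label{eq:netpoint}
\end{align}
except on an event of probability $O\big(N^{1-\gamma^2/(2d)}+Nq^{-s/2}\big)$, uniformly in $\sigma$.

To treat all states at once, choose a set of at most $(3N^2)^{d^2}$ states which comes within $N^{-2}$ of every state in trace norm. For a large enough constant $\gamma$, the failure probabilities summed over this set and over all $a$ tend to zero as $N\to\infty$. So for large $N$, some $K$ satisfies both Theorem~\ref{thm:exact} and every instance of \eqref{eq:netpoint} on the set.

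Moving $\sigma$ by $N^{-2}$ moves $\sigma^{\otimes N}$ by at most $1/N$. The same is then true of $\rho_a$, which is the image of $\sigma^{\otimes N}$ under a channel. Since $\rho_a$ has dimension $q^{O(N)}$, the Fannes--Audenaert inequality shows that $S_N(a)$ changes by $O(1)$. Applied to the $\sigma_E^{\otimes N}$, it shows the same for $N\SBP(a)$. This proves \eqref{eq:large} for large $N$. The finitely many remaining $N$ are covered by \eqref{eq:window}, after increasing $c$. \hfill$\square$

\medskip
For even $N$, Sec.~\ref{sec:factors} makes these algebras factors as well.

\section{Area inequalities without independence}\label{sec:ineq}

Let $\Sigma$ be any Riemannian slice. For a bounded region $a$, let $\mathcal{A}(a)$ be the infimum of $\mathrm{Area}(\partial E)$ over bounded $E\supseteq a$. Bousso and Kaya proved the holographic entropy inequalities for $\mathcal{A}$, assuming that each region lies outside the wedge of the union of the others. They also showed that monogamy of mutual information fails without that assumption \cite{BK}. We now ask what holds for arbitrary regions $a_1,\dots,a_r$, which may be nested or overlapping. Write $a_I=\bigcup_{i\in I}a_i$.

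\subsection{Linear rank inequalities}

\begin{theorem}\label{thm:rank}
The areas $\mathcal{A}(a_I)$ obey every homogeneous linear inequality obeyed by the dimensions $\dim\sum_{i\in I}U_i$ of subspaces over finite fields. In particular, they obey every such inequality for Shannon entropy.
\end{theorem}

\begin{proof}
We reduce to a graph as in \cite{HEC}. For each $I$, choose a bounded region containing $a_I$ whose boundary area is within $\epsilon$ of $\mathcal{A}(a_I)$. Cut $\Sigma$ along all these boundaries, call the part outside all the chosen regions $\infty$, and represent $a_i$ by the cells that it meets. Every union of cells which contains $a_I$ is an admissible region, and the chosen region is one such union. So the minimum on the graph is within $\epsilon$ of $\mathcal{A}(a_I)$.

Approximate the face areas by rationals and rescale them to integers. With no matter, \eqref{eq:additive} and \eqref{eq:dims} give
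\begin{align}
\dim\sum_{i\in I}U_{a_i}=\min_{E\supseteq a_I}A(E)\,.\label{eq:rank}
\end{align}
The vector of areas is therefore a limit of positive multiples of vectors of dimensions.

For the last statement, let $\xi$ be a uniformly random linear functional on $X$, and let $\xi_v$ be its restriction to $U_{\{v\}}$. The variables $(\xi_v)_{v\in a}$ carry the same information as the restriction of $\xi$ to $U_a$. Their Shannon entropy is $\dim U_a$.
\end{proof}

Thus, at leading order in $G_N$, the Bousso--Penington entropies are even the ordinary marginal entropies of one classical state on the cells. They obey the Zhang--Yeung inequality \cite{ZY}, and also the Ingleton inequality \cite{Ing}
\begin{align}
I(a_1{:}a_2)\le I(a_1{:}a_2|a_3)+I(a_1{:}a_2|a_4)+I(a_3{:}a_4)\,,
\end{align}
where the mutual informations are built from $\mathcal{A}$.

\paragraph{Four regions.} On weighted graphs, this completes the list for four regions. The cone of set functions with $h(\emptyset)=0$ cut out by monotonicity, strong subadditivity and the six Ingleton inequalities has 35 extreme rays \cite{MS,HRSV}. Each has the form
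\begin{align}
h(I)=\min\Big\{k,\sum_{j:\,I\cap J_j\ne\emptyset}c_j\Big\}\,,
\end{align}
with disjoint sets $J_j\subseteq\{1,2,3,4\}$ and positive integers $k,c_j$. To realize it, join a hub to $\infty$ with weight $k$ and to a leaf $j$ with weight $c_j$. Let $a_i$ be the leaf $j$ if $i\in J_j$, and empty if $i$ lies in no $J_j$. A minimal region consists either of the leaves in $a_I$, or of the hub and all the leaves, so its area is $h(I)$. Sums of rays are realized by disjoint unions of graphs.

\subsection{An inequality for six regions}

Geometry imposes more than Theorem~\ref{thm:rank}. Label six arbitrary regions $a_{ij}=a_{ji}$ by the edges of a tetrahedron. Let $s_i$ be the union of the three whose edges meet the vertex $i$, let $t_i$ be the union of the other three, and let $a$ be the union of all six. Then
\begin{align}
4\sum_i\mathcal{A}(s_i)\ \ge\ \sum_{i<j}\mathcal{A}(a_{ij})+\sum_i\mathcal{A}(t_i)+5\,\mathcal{A}(a)\,.\label{eq:six}
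\end{align}

We prove this by the contraction method of \cite{HEC}. Choose any bounded $E_i\supseteq s_i$, and label each point of $\Sigma$ by the set $J$ of indices $i$ for which it lies in $E_i$. Points of $a_{ij}$ have $J\supseteq\{i,j\}$. Form the fifteen regions in the table. The last column gives the number of regions of each kind which contain a given point.
\begin{center}
\begin{tabular}{cccc}
condition & number of regions & encloses & count for $|J|=0,1,2,3,4$\\ \hline
$J\supseteq\{i,j\}$ & 6 & $a_{ij}$ & $0,0,1,3,6$\\
$|J\setminus\{i\}|\ge2$ & 4 & $t_i$ & $0,0,2,4,4$\\
$|J\setminus\{i\}|\ge1$ & 4 & $a$ & $0,3,4,4,4$\\
$|J|\ge1$ & 1 & $a$ & $0,1,1,1,1$
\end{tabular}
\end{center}
The totals are $0,4,8,12,15$, and each condition is preserved when $J$ grows. So adding one index to $J$ changes membership in at most four regions. A face between the labels $J$ and $J'$ therefore bounds at most $4|J\triangle J'|$ of the fifteen regions, while it bounds exactly $|J\triangle J'|$ of the $E_i$. Their total boundary area is at most $4\sum_i\mathrm{Area}(\partial E_i)$, and it is at least the right hand side of \eqref{eq:six}. Taking the infimum over the $E_i$ proves the claim.

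The inequality does not follow from Theorem~\ref{thm:rank}. Put a uniformly random $\F$-valued flux on the edges of the tetrahedron, subject to Gauss's law at each vertex. This is a linear model in which $a_{ij}$, $s_i$, $t_i$ and $a$ have entropies $1$, $2$, $3$ and $3$. The left side of \eqref{eq:six} is then $32$ and the right side is $33$. Equation \eqref{eq:six} is a quantitative form of the classical fact that the matroid of the tetrahedron does not arise from paths in a network.

\section{Discussion}\label{sec:disc}

We constructed a single state in which the edge mode entropy of every region is its minimal enclosing generalized entropy. The equality is exact for fixed wedges, and holds at leading order for many species. The algebras are additive, and strong subadditivity holds for all regions and states because of data processing. The model does not cover time dependent slices or superpositions of geometries.

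The closest earlier work is \cite{SHVZ1,SHVZ2}, from which we take the goal of a family of factors obeying \eqref{eq:alg}. Theorem~\ref{thm:exact} and Sec.~\ref{sec:factors} realize their inclusion, join and entropy properties for all fixed wedges together. They also supply the algebraic reason for strong subadditivity when the union of two wedges is not a wedge. Their intersection property is not realized: $\Alg_a\cap\Alg_b$ can be larger than $\Alg_{a\cap b}$. Without matter, \eqref{eq:rank} shows that the logarithm of the ratio of their dimensions is exactly the slack in strong subadditivity.

The sum \eqref{eq:purity} has the same form as in random tensor networks \cite{RTN,KRR}, and releasing the constraints in $a$ is modeled on the removal of tensors in \cite{KRR}. The difference is that here it enlarges a group and leaves the state alone. Other proposals assign a state to a chosen gravitating region by a path integral \cite{BKLS,Wei}. In the AdS$_3$ vacuum, Sahu derived strong subadditivity of wedges from the Crofton formula, without assigning states or algebras to them \cite{Sahu}.

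Several of our tools come from information theory. The existence of subspaces obeying the matter-free equation \eqref{eq:rank} is essentially the linear representability of gammoids \cite{Mason,Lind}. The random constraints and the counting by cuts are adapted from network coding \cite{ACLY,Ho}. The entropy of a twirled pure state is a standard measure of asymmetry \cite{GMS}, and is closely related to the commutant entropy of \cite{SHVZ2}. A minimum over enclosing sets also governs the entanglement of assistance \cite{HOW}.

\subsection{Applications}

Let $a$ be a thin shell with a fixed wedge that fills its interior. By Theorem~\ref{thm:exact}, every matter operator in the interior is a sum of products of operators assigned to cells of the shell. This is an exact instance of the terrestrial holography proposed in \cite{BC}. That paper also asks how two nearly disjoint regions with the same wedge can consistently hold the same information. In our model they have the same algebra.

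For an island, take two cells, each adjacent only to $\infty$. The first is a box of radiation $a$ with area $\alpha$. The second is a black hole interior with horizon area $h$. Let each species be in a pure state with entanglement $s$ between the two cells. Theorem~\ref{thm:large} gives
\begin{align}
S_N(a)=N\big[\alpha+\min(s,h)\big]+O(\sqrt{N\ln N})\,.
\end{align}
This is a Page curve for gravitating radiation, obtained with the same algebra on both sides of the transition.

\subsection{The meaning of the algebras: can separated regions commute?}

Our factors need not commute for separated regions. It was proposed in \cite{SHVZ2} that the factors of two disjoint wedges commute whenever their union is a wedge, and it was shown there that this can be arranged for one non-adjacent pair. We end by showing that it cannot hold for all such pairs at once.

Suppose that wedges $E$ are assigned finite dimensional factors of matrix size $d_E$, respecting inclusion, and that differences of \eqref{eq:alg} equal differences of $\Sg$. The factor of the empty wedge lies in two commuting factors, so it is trivial. Then $\Sg(E)$ is $\log d_E$ plus the von Neumann entropy of the state on the factor, and
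\begin{align}
\log d_E\le\Sg(E)\le2\log d_E\,.
\end{align}
Pairwise commuting factors generate their tensor product. If wedges $E_i\subseteq E$ have pairwise commuting factors, it follows that $\prod_id_{E_i}\le d_E$, and hence
\begin{align}
\sum_i\Sg(E_i)\le2\,\Sg(E)\,.\label{eq:nogo}
\end{align}

Now work at leading order in $G_N$, and let $E$ be a unit square in a flat two dimensional slice. Divide it into 36 equal squares, and center a disk $E_i$ of radius $1/24$ in each. The centers are at least $1/6>\pi/24$ apart, so the convex hull of two disks has a longer boundary than the disks themselves. The union of any two is therefore a wedge. But the disks have total perimeter $3\pi$, which exceeds twice the perimeter $4$ of the square. This contradicts \eqref{eq:nogo}. The inequalities are strict, so the example also works in a small patch of the AdS$_3$ vacuum.

A family of finite dimensional algebras for all gravitating regions must therefore give up either trivial centers or this form of commutativity. Both options occur in our construction. Without matter, the choice $\Lambda=0$ gives commuting algebras, the choice of Sec.~\ref{sec:factors} gives factors, and the two families have the same entropies.

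\end{document}
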